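\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\eps}{\epsilon}

\title{High Notes, Short Proofs: Subset Selection for\\ Expected Order Statistics Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of keeping $k$ of $n$ independent random variables so that the largest, or the second largest, of the kept values is high in expectation. We give short proofs of the results announced by Mehta, Nadav, Psomas and Rubinstein (NeurIPS 2020).

For the largest value, we obtain a deterministic near-linear time PTAS from a swapping argument: after one greedy pass, the remaining variables fall into constantly many classes of interchangeable variables. For the second largest value, we shorten the analysis of their hardness reduction. For monotone hazard rate (MHR) distributions, we analyze their quantile rule with a single union bound. This also improves its approximation factors from $32$ and $1000$ to $10$ for both objectives, and to an asymptotically tight $2+o(1)$ as $k$ grows.
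\end{abstract}

\section{Introduction}

Suppose that we know the distributions of $n$ independent values, may keep only $k$ of them, and must choose before seeing any outcome. Which should we keep? Two standard settings lead to this question.
\begin{description}[style=unboxed,leftmargin=0cm]
\item[Shortlisting bidders] A seller has room for $k$ bidders in a second-price auction. Welfare is the largest value on the shortlist, and revenue is the second largest.
\item[Forming a team] An organization hires $k$ people and benefits only from the best performance among them. Kleinberg and Raghu~\cite{KR18} showed that ranking applicants by a suitable individual score loses only a constant factor.
\end{description}

Mehta, Nadav, Psomas and Rubinstein~\cite{MNPR20} proved that the largest value admits a near-linear time PTAS, that the second largest value is hard to approximate within any constant, and that for MHR variables one quantile score approximates both objectives. The two algorithmic proofs are long. The PTAS transforms the variables in five stages. The analysis of the quantile rule truncates the variables, and controls the loss through a $\log k$-round elimination procedure adapted from Cai and Daskalakis~\cite{CD15}.

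\subsubsection*{Our contribution}
We prove all three results again. The two algorithmic proofs are self-contained, and the hardness proof uses the same theorem on densest subgraphs as the original.

\paragraph{A PTAS by swapping}
One would like to group similar variables and decide only how many to take from each group. The obstacle is that $k$ exchanges cause $k$ errors. So each error must be about $\eps\opt/k$, while a single variable can be worth as much as $\opt$. We remove this mismatch by spending an $O(\eps)$ fraction of the budget greedily. Afterwards, every marginal contribution is $O(\opt/(\eps k))$. The ratio between the size of a contribution and the precision we need is now independent of $k$, and plain additive rounding leaves constantly many groups. The same argument covers small and large $k$.

\paragraph{The quantile rule by a union bound}
Let $\tau$ be the lowest score that the rule accepts. With constant probability, two accepted variables exceed $\tau$. By MHR, a rejected variable exceeds $2\tau$ with probability at most $1/k$, and its tail decays exponentially from there. So any $k$ rejected variables are together worth $O(\tau)$. Neither truncation nor an elimination procedure is needed.

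\subsubsection*{Additional related work}
Maximizing the expected largest value is NP-hard~\cite{GGM10,CHLLLL16,MNPR20}. Chen et al.~\cite{CHLLLL16} gave the first PTAS, by dynamic programming over rounded signatures. Segev and Singla~\cite{SS21} gave an EPTAS, by reducing to a multi-dimensional Santa Claus problem and rounding a linear program. The simplest earlier PTAS that we know is due to Gravin, Xu and Zhou~\cite{GXZ24}, and it also handles position auctions. It fixes a small set of bidders, solves a concave Poisson relaxation, and rounds the solution. For small $k$ it uses exhaustive search, so it takes time $n^{\mathrm{poly}(1/\eps)}$ in general. Liu~\cite{Liu26} recently gave schemes for top-value sums under more general constraints.

Several of our ingredients are borrowed. The plan of reserving part of the budget, forming constantly many types and guessing approximate counts comes from~\cite{MNPR20}. So do the hardness reduction and the use of the lowest accepted score as a threshold. Finding the scale by a prophet-inequality threshold~\cite{SC84}, and then discretizing at that scale, is standard; see~\cite{CHLLLL16,Liu26}. Threshold greedy is a familiar tool in submodular maximization~\cite{BV14}. What we add is the definition of types through marginal contributions to a greedy set, the resulting swapping argument, and the direct analysis of the quantile rule.

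\section{Model}

The variables $X_1,\dots,X_n$ are independent and nonnegative, and $2\le k\le n$. (Nonnegativity is implicit in~\cite{MNPR20}.) For $S\subseteq[n]$, let $M_1(S)$ and $M_2(S)$ be the largest and second largest of $(X_i)_{i\in S}$, with missing entries read as $0$. Both are monotone in $S$. We write $f(S)=\E[M_1(S)]$, $\opt=\max_{|S|\le k}f(S)$ and $x^+=\max\{x,0\}$. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$.

In Sections~\ref{sec:ptas} and~\ref{sec:hard}, each variable is given as a list of (value, probability) pairs, and $N$ is the total number of pairs. Running times count arithmetic operations and comparisons, and all numbers that arise have polynomial bit length. In Section~\ref{sec:quantile}, the variables have densities and satisfy the following condition.

\begin{definition}[MHR]
A nonnegative variable with distribution function $F$ is MHR if its hazard rate $F'(x)/(1-F(x))$ is non-decreasing on $\{x\ge0:F(x)<1\}$.
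\end{definition}

\section{A Short PTAS for the Largest Value}\label{sec:ptas}

We prove Theorem~2 of~\cite{MNPR20}, including its near-linear running time.

\begin{theorem}\label{thm:ptas}
For every $\eps\in(0,1]$, a deterministic algorithm finds a set $S$ of size $k$ with $f(S)\ge(1-\eps)\opt$ in time $O(N\log k)+c(\eps)N$, where $c(\eps)$ depends only on $\eps$.
\end{theorem}

Step 1 is a routine discretization, and its two claims are proved in Appendix~\ref{app:ptas}. Steps 2 and 3 make the variables interchangeable, after which a constant number of sets remain to be tried. Put $m=\lceil100/\eps\rceil$ and $T=m^2$, and assume $\opt>0$.

\paragraph{Step 1: discretizing the objective.}

\begin{claim}\label{claim:scale}
In time $O(N\log k)$ we can rescale the values so that $m/8\le\opt\le m$.
\end{claim}

After rescaling, define for $t=1,\dots,T$
\[
p_{it}=\Pr[X_i\ge t],\qquad q_t(S)=\prod_{i\in S}(1-p_{it}),\qquad h_i=\E[(X_i-T)^+].
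\]
We will optimize the function
\[
g(S)=\sum_{t=1}^{T}\bigl(1-q_t(S)\bigr)+\sum_{i\in S}h_i .
\]

\begin{claim}\label{claim:proxy}
If $|S|\le k$, then $f(S)-1\le g(S)\le f(S)+2$. In particular, $g(S)\le2m$.
\end{claim}

The marginal contribution of $i\notin S$ is
\begin{equation}\label{eq:marginal}
\Delta(i\mid S):=g(S+i)-g(S)=h_i+\sum_{t=1}^{T}p_{it}\,q_t(S).
\end{equation}
It is nonnegative, and it can only decrease as $S$ grows. Also, $g(\emptyset)=0$.

\paragraph{Step 2: one greedy pass.}
Start with $G=\emptyset$. For $i=1,\dots,n$, add $i$ to $G$ if $\Delta(i\mid G)>2m^2/k$. The final set satisfies
\begin{equation}\label{eq:seed}
|G|\le k/m\qquad\text{and}\qquad\Delta(i\mid G)\le2m^2/k\quad\text{for all }i\notin G.
\end{equation}
The second bound holds because marginals only decrease. If the first failed, the first $\lfloor k/m\rfloor+1\le k$ elements of $G$ would have $g$-value above $(k/m)(2m^2/k)=2m$, contrary to Claim~\ref{claim:proxy}.

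\paragraph{Step 3: types.}
For $i\notin G$, list the $T+1$ summands of $\Delta(i\mid G)$ in~\eqref{eq:marginal}, and round each down to a multiple of $1/(k(T+1))$. The rounded list is the \emph{type} of $i$. By~\eqref{eq:seed}, every summand lies in $[0,2m^2/k]$. Hence the number of types is at most
\[
C=\bigl(2m^2(T+1)+1\bigr)^{T+1},
\]
which depends only on $\eps$.

\begin{lemma}[Swapping]\label{lem:swap}
If $S\supseteq G$ and $i,j\notin S$ have the same type, then $|g(S+i)-g(S+j)|\le1/k$.
\end{lemma}

\begin{proof}
We have $q_t(S)=q_t(G)\,q_t(S\setminus G)$. So $\Delta(i\mid S)$ is a weighted sum of the $T+1$ summands of $\Delta(i\mid G)$, with weights in $[0,1]$ that do not depend on $i$. Corresponding summands for $i$ and $j$ differ by at most $1/(k(T+1))$.
\end{proof}

\paragraph{The brute-force algorithm.}
Order the variables of each type arbitrarily. Cut each list into consecutive blocks of $b=\lfloor k/(mC)\rfloor+1$ variables, allowing the last block to be shorter. A \emph{candidate} is a set of size at most $k$ that consists of $G$ and, for each type, the first few blocks (possibly none). A candidate uses at most $\lceil k/b\rceil\le mC$ blocks of any type, so there are at most $(mC+1)^C$ candidates. The algorithm takes the candidate with the largest $g$ and pads it to size $k$.

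\begin{lemma}\label{lem:candidate}
For every set $O$ of size $k$, some candidate $S$ has $g(S)\ge g(O)-9$.
\end{lemma}

\begin{proof}
Let $r=\lfloor k/m\rfloor$. We turn $O$ into a candidate in three moves.

First, we make room. For $A\subseteq O$, telescoping and decreasing marginals give $\sum_{i\in A}\Delta(i\mid A-i)\le g(A)\le2m$. So while $|A|\ge k/2$, some element can be deleted at a cost of at most $4m/k$. Delete $2r\le k/2$ elements in this way, at a total cost of at most $8$, and then add $G$. The set now has at most $k-r$ elements.

Second, within each type, swap the chosen variables one at a time for earlier unchosen ones, until they form an initial segment of the list. At most $k$ swaps suffice, and by Lemma~\ref{lem:swap} they cost at most $1$ in total.

Third, complete the last block of each of these segments. This does not decrease $g$. It adds at most $C(b-1)\le r$ elements, so the result is a candidate.
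\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $O$ be an optimal set of size $k$, and let $S$ be the best candidate. By Claim~\ref{claim:proxy}, Lemma~\ref{lem:candidate} and Claim~\ref{claim:scale},
\[
f(S)\ge g(S)-2\ge g(O)-11\ge\opt-12\ge(1-96/m)\opt\ge(1-\eps)\opt.
\]
Padding does not decrease $f$.

After rescaling, computing all $p_{it}$ and $h_i$ takes time $O(NT)$. The greedy pass takes time $O(nT)$ if we maintain the numbers $q_t(G)$. Finding a type takes time depending only on $\eps$. Each of the constantly many candidates is evaluated in time $O(kT+C)$.
\end{proof}

The constant $c(\eps)$ is doubly exponential in $\mathrm{poly}(1/\eps)$, and we have not optimized it.

\section{Hardness for the Second Largest Value}\label{sec:hard}

The next statement is Theorem~3 of~\cite{MNPR20}.

\begin{theorem}\label{thm:hard}
Under either the exponential time hypothesis or the planted clique hypothesis, $\max_{|S|=k}\E[M_2(S)]$ has no polynomial time constant factor approximation algorithm.
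\end{theorem}

We keep their reduction from densest $k$-subgraph, with a larger base for the values. Only the calculation changes. When all variables are rarely nonzero, $M_2(S)$ is essentially the sum of $\min\{X_u,X_v\}$ over pairs in $S$. In expectation, each term is essentially the indicator of an edge. The details are in Appendix~\ref{app:hard}.

\section{The Quantile Rule}\label{sec:quantile}

Give $X_i$ the score $s_i$ defined by $\Pr[X_i>s_i]=1/\sqrt k$. Let $S$ consist of the $k$ variables with the highest scores, and let $\tau=\min_{i\in S}s_i>0$. The following strengthens Theorem~4 of~\cite{MNPR20}, where the factors are $32$ and $1000$.

\begin{theorem}\label{thm:quantile}
If the variables are MHR, then for $r\in\{1,2\}$ and every set $A$ of size $k$,
\[
\E[M_r(A)]\le\gamma_k\,\E[M_r(S)],
\]
where $\gamma_k<10$ for all $k\ge2$, and $\gamma_k\to2$ as $k\to\infty$.
\end{theorem}

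We compare both sides with $\tau$, treating accepted and rejected variables in turn.

\subsection{Accepted variables reach the threshold}

Let $\rho_k=\Pr[\mathrm{Bin}(k,1/\sqrt k)\ge2]$. Then $\rho_k\ge1/2$ and $\rho_k\to1$; the arithmetic is in Appendix~\ref{app:quantile}. The $k$ variables in $S$ exceed $\tau$ independently, each with probability at least $1/\sqrt k$. Therefore
\begin{equation}\label{eq:accepted}
\Pr[M_r(S)>\tau]\ge\rho_k\qquad\text{for }r\in\{1,2\}.
\end{equation}

\subsection{Rejected variables have light tails}

The next lemma is a classical property of MHR distributions~\cite{BP96}, and it is our only use of the assumption.

\begin{lemma}\label{lem:tail}
If $j\notin S$ and $x\ge\tau$, then $\Pr[X_j>x]\le k^{-x/(2\tau)}$.
\end{lemma}

\begin{proof}
We may assume $\Pr[X_j>x]>0$. For $y\le x$, the quantity $H(y)=-\ln\Pr[X_j>y]$ is the integral of the hazard rate over $[0,y]$. The hazard rate is non-decreasing, so its average $H(y)/y$ is too. Since $\tau\ge s_j$, we get $H(x)\ge(x/\tau)H(\tau)\ge(x/\tau)\ln\sqrt k$.
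\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:quantile}]
If $M_r(A)>x$, then either $M_r(S)>x$ or some variable in $A\setminus S$ exceeds $x$. Put $R=\int_{2\tau}^\infty\Pr[M_r(S)>x]\,dx$. A union bound and Lemma~\ref{lem:tail} give
\[
\E[M_r(A)]\le2\tau+\int_{2\tau}^\infty\Bigl(\Pr[M_r(S)>x]+k^{1-x/(2\tau)}\Bigr)dx
=\Bigl(2+\frac2{\ln k}\Bigr)\tau+R.
\]
On the other hand, \eqref{eq:accepted} gives $\E[M_r(S)]\ge\rho_k\tau+R$. So the inequality holds with
\[
\gamma_k=\frac{2+2/\ln k}{\rho_k}\le4+\frac4{\ln2}<10,
\]
and $\gamma_k\to2$.
\end{proof}

The limit $2$ cannot be improved for this rule. Take $k$ exponential variables of rate $(\ln k)/2$, which have score $1$, and $k$ variables uniform on $[1,1+1/k]$. The rule accepts the uniform variables, so both of its objectives tend to $1$. For the exponential variables, the two objectives are $\frac2{\ln k}\sum_{j=r}^k\frac1j$ for $r=1,2$, and both tend to $2$.

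\appendix

\section{Missing proofs from Section~\ref{sec:ptas}}\label{app:ptas}

Both claims follow from one inequality. For every $S$ and $u\ge0$,
\begin{equation}\label{eq:excess}
\Pr[M_1(S)\le u]\sum_{i\in S}\E[(X_i-u)^+]\;\le\;\E[(M_1(S)-u)^+]\;\le\;\sum_{i\in S}\E[(X_i-u)^+].
\end{equation}
The upper bound holds pointwise. For the lower bound, the sum $\sum_{i\in S}(X_i-u)^+\,\mathbf 1[M_1(S-i)\le u]$ has at most one nonzero term, so it is at most $(M_1(S)-u)^+$. Take expectations and use independence.

\begin{proof}[Proof of Claim~\ref{claim:scale}]
Let $\mu=\max_i\E[X_i]$, so that $\mu\le\opt\le k\mu$. Let $\phi(u)$ be the sum of the $k$ largest numbers $\E[(X_i-u)^+]$, which linear-time selection computes in time $O(N)$. Try $u=\mu,2\mu,4\mu,\dots$ and stop as soon as $\phi(u)\le u$. At that point $\opt\le u+\phi(u)\le2u$, by~\eqref{eq:excess}.

Every $u\ge2\opt$ passes the test, because Markov's inequality and~\eqref{eq:excess} give $\phi(u)/2\le\opt$. So we stop after $O(\log k)$ trials, with $u\le4\opt$. Rescale so that $2u=m$.
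\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:proxy}]
Write $M=M_1(S)$ and $f(S)=\E[\min\{M,T\}]+\E[(M-T)^+]$. The first sum in $g(S)$ equals $\E\lfloor\min\{M,T\}\rfloor$, which is below the first term by at most $1$. Markov's inequality gives $\Pr[M>T]\le1/m$. So by~\eqref{eq:excess}, the sum $\sum_{i\in S}h_i$ is at least the second term, and exceeds it by at most $\E[(M-T)^+]/(m-1)\le m/(m-1)\le2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We use the following known result. Here the planted clique hypothesis says that a clique of size $n^{1/3}$ planted in $G(n,1/2)$ cannot be detected in polynomial time.

\begin{theorem}[\cite{AAMMW11,Man17}]\label{thm:dks}
Assume the planted clique hypothesis or the exponential time hypothesis, and fix $\delta>0$. No polynomial time algorithm, given a graph and an integer $k$, distinguishes the case in which the graph has a $k$-clique from the case in which every $k$ vertices span at most $\delta\binom k2$ edges.
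\end{theorem}

Take a graph on $n$ vertices, number its edges $1,2,\dots$, and put $B=n^5$. For each edge $e$ at a vertex $v$, let $X_v$ equal $B^{2e}$ with probability $B^{-e}$. Otherwise let $X_v=0$. These variables have polynomial-size descriptions. Let $\ell(S)$ be the number of edges inside $S$. Summing over unordered pairs in $S$, we have pointwise
\[
\sum_{\{u,v\}}\min\{X_u,X_v\}\,\mathbf 1[M_1(S-u-v)=0]\;\le\;M_2(S)\;\le\;\sum_{\{u,v\}}\min\{X_u,X_v\},
\]
since the left side has at most one nonzero term. Each indicator is independent of its pair and has mean at least $1-n^2/B$. Moreover,
\[
\E[\min\{X_u,X_v\}]=\sum_{e\ni u}\sum_{e'\ni v}B^{-|e-e'|}.
\]
Over all pairs, the terms with $e=e'$ add up to $\ell(S)$. There are at most $n^4$ other terms, each at most $1/B$. Hence $|\E[M_2(S)]-\ell(S)|\le1/n$.

Suppose that a factor $c$ approximation algorithm exists, and let $n>4c$. If the graph has a $k$-clique, the algorithm returns a set with $\ell(S)\ge\binom k2/c-2/n>\binom k2/(2c)$. This contradicts Theorem~\ref{thm:dks} with $\delta=1/(2c)$. \qed

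\section{Missing calculation from Section~\ref{sec:quantile}}\label{app:quantile}

Put $z=(k-1)/\sqrt k$. Then
\[
1-\rho_k=(1+z)\bigl(1-1/\sqrt k\bigr)^{k-1}\le(1+z)e^{-z}.
\]
For $k=2,3,4$, the exact values of $1-\rho_k$ are $1/2$, $2/(3\sqrt3)$ and $5/16$. The upper bound decreases to $0$ as $k$ grows, and it is below $0.47$ at $k=5$. Thus $\rho_k\ge1/2$ for all $k\ge2$, and $\rho_k\to1$.

\end{document}
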